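# Concentration of Lipschitz maps: the optimal doubling threshold, arbitrary screens, and topological dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Funano proved that Lévy families concentrate uniformly on screens with a doubling measure. We find the optimal exponent in the doubling constant that this theorem can tolerate. We then determine the best constant in the corresponding inequality for every screen, up to a universal factor. It follows that the Euclidean sphere is extremal among measures on all $N$-dimensional normed spaces. Finally, if the sources have bounded diameter and Ricci curvature bounded below, we show that doubling can be replaced by a bound on the topological dimension of the screen, with a sharp threshold.

## 1. Introduction

An mm-space $X=(X,d,\mu)$ is a complete separable metric space with a Borel probability measure. For a probability measure $\eta$ on a metric space, let $\operatorname{pd}_\theta(\eta)$ be the infimum of the diameters of Borel sets of measure at least $1-\theta$. For a metric space $Y$, called the *screen*, put
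$$\operatorname{OD}_Y(X;\theta)=\sup\{\operatorname{pd}_\theta(f_*\mu): f:X\to Y\text{ is 1-Lipschitz}\},\qquad \operatorname{OD}=\operatorname{OD}_{\mathbb R}.$$
A sequence $(X_n)$ is a *Lévy family* if $\operatorname{OD}(X_n;\theta)\to0$ for all $\theta$. Balls are closed, and throughout
$$0<\theta\le\tfrac14,\qquad p=\log_2(1/\theta)\ge2 .$$
Let $\Gamma_\theta(Y)\in[0,\infty]$ be the least constant such that $\operatorname{OD}_Y(X;\theta)\le\Gamma_\theta(Y)\operatorname{OD}(X;\theta)$ for all $X$. The symbols $\lesssim$ and $\asymp$ hide universal constants.

### Previous results

Funano's theorem [F1] extends a theorem of Gromov. Fix $R>0$ and a function $C:(0,R]\to[1,\infty)$. For every Lévy family, $\operatorname{OD}_Y(X_n;\theta)\to0$ uniformly over all $Y$ carrying a Borel measure $\nu$ such that, for each $r\le R$ and with $C=C(r)$,
$$0<\nu(B(y,r))<\infty,\qquad \nu(B(y,2r))\le C\,\nu(B(y,r))\qquad(y\in Y).\tag{1}$$

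The strongest related results that I know are the following.

* Funano [F3] gave a quantitative version for metrically doubling screens. In [F2] he treated trees and reduced Hadamard screens to Euclidean ones.
* Chang, Naor and Ren [CNR, Theorem 4], building on [MN], constructed random zero sets controlled by volume growth between radii $r$ and $5r$. For small $\theta$ these give $\Gamma_\theta(Y)\lesssim1+N/p$ when $Y$ is $2^N$-doubling.
* If $Y$ is also quasisymmetrically Hilbertian, [CNR, Theorem 7] improves the order to $\sqrt{1+N/p}$, which is the value for the Euclidean sphere. The constant depends on the quasisymmetry. This settled a problem from [NRS].
* For sources with $\mathrm{Ric}\ge K>0$, concentration at scale $\sqrt{k/K}$ is known for maps into $\mathbb R^k$ and $k$-dimensional Hadamard manifolds [G1, LO, F2]. For round spheres, Gromov's waist theorem [G2] and the Menger–Nöbeling embedding theorem give this order for all screens of topological dimension $k$.

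### New results

**Theorem 1 (optimal doubling threshold).** Let $r>0$ and let $j\ge1$ be an integer.

(a) Suppose that $\operatorname{OD}(X;\theta)<r/j$ and that $Y$ satisfies (1) at the single radius $r$, with
$$C<(\theta^{-1}-2)^j .$$
Then $\operatorname{OD}_Y(X;\theta)\le 4r+2r/j$.

(b) For $C=(13p/\theta)^j$ there are finite mm-spaces $X$ that satisfy (1) at all radii in $(0,r]$, have $\operatorname{OD}(X;\theta)<r/j$, and have $\operatorname{OD}_X(X;\theta)$ arbitrarily large.

The critical doubling constant is therefore $\theta^{-(1+o(1))j}$ as $\theta\to0$, uniformly in $j$. The order of magnitude of the exponent can be extracted from [CNR]. The new point is its exact leading constant.

Part (a) contains Funano's theorem: take $r$ small and $2^j>C(r)$. Funano allows total masses $m_n$ and discards mass $\kappa$. To cover that case when $m_n>\kappa$, normalize and take $\theta=\kappa/(4m_n)$.

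Next we drop all assumptions on the screen. For a compactly supported probability measure $\eta$ on $Y$, put
$$d_p(\eta)=\|d(y,y')\|_{L^p(\eta\otimes\eta)},\qquad \sigma_p(\eta)=\sup_{\varphi}\|\varphi(y)-\varphi(y')\|_{L^p(\eta\otimes\eta)},$$
where $\varphi:Y\to\mathbb R$ is 1-Lipschitz. Let $\operatorname{Av}_p(Y)$ be the least constant with $d_p\le\operatorname{Av}_p(Y)\,\sigma_p$ for all such $\eta$. This is the $p$-average distortion of $Y$ into the line [R, N].

**Theorem 2 (all screens).**

(a) For every metric space $Y$ with at least two points,
$$\tfrac16\operatorname{Av}_p(Y)\le\Gamma_\theta(Y)\le26\operatorname{Av}_p(Y).$$

(b) For a class $\mathcal Y$ of metric spaces, the following are equivalent.

* (i) $\sup_{Y\in\mathcal Y}\operatorname{OD}_Y(X_n;\theta)\to0$ for every Lévy family and every $\theta$.
* (ii) For compactly supported probability measures $\eta_n$ on members of $\mathcal Y$, $\sigma_2(\eta_n)\to0$ implies $d_2(\eta_n)\to0$.

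**Corollary 3.** If $Y$ is any $N$-dimensional normed space or Hadamard manifold, then
$$\Gamma_\theta(Y)\le172\sqrt{1+N/p}.$$
This is sharp up to a universal factor for every Hadamard manifold, including $\mathbb R^N$.

Thus the extremality of the sphere proved in [CNR] holds for all norms. Their theorem does not apply uniformly to normed spaces, because $\ell_\infty^N$ contains every $N$-vertex expander. The general doubling bound gives only $1+N/p$.

For the next theorem, $M$ is a closed connected Riemannian manifold of any dimension. It carries a probability measure $\mu=e^{-V}\mathrm{vol}$ with $V$ smooth, and $\mathrm{Ric}_V=\mathrm{Ric}+\nabla^2V$. We write $\dim Y$ for the Lebesgue covering dimension.

**Theorem 4 (topological dimension suffices).** Let $k\ge 1$ and let $Y$ be any metric space with $\dim Y\le k$.

(a) If $\mathrm{Ric}_V\ge K>0$, then every 1-Lipschitz map $f:M\to Y$ satisfies
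$$d_2(f_*\mu)\le\frac\pi2\sqrt{\frac kK},$$
and the constant $\pi/2$ is optimal. Moreover, $\operatorname{OD}_Y(M;\theta)\le\big(\pi\sqrt k+\sqrt{8\ln(1/\theta)}\big)/\sqrt K$.

(b) If $\mathrm{Ric}_V\ge-K$ with $K\ge0$, and $\operatorname{diam}M\le D$, then for every $t>0$ with $Kt\le1$,
$$\operatorname{OD}_Y(M;\theta)\le10\sqrt{kt}+\Big(11+\frac{9D^2}{pt}\Big)\operatorname{OD}(M;\theta).$$

No doubling, curvature or compactness is assumed of $Y$. Some hypothesis on the source is necessary: the normalized Hamming cubes are zero-dimensional and form a Lévy family, but their identity maps do not concentrate. I do not know whether the diameter bound is needed.

Funano applied his theorem to manifold screens of fixed dimension with a lower Ricci bound. We obtain the sharp rate at which the dimension may grow. The rate is the same whether the Ricci bound is placed on the screen or on the source.

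**Corollary 5.** Fix $K,D\ge0$. Let $(X_n)$ be a Lévy family and let $k_n\ge1$ be integers with
$$k_n\operatorname{OD}(X_n;\tfrac14)\to0.$$
Then $\operatorname{OD}_{Y_n}(X_n;\theta)\to0$ for all $\theta$ in each of the following cases.

* (i) Each $Y_n$ is a complete connected Riemannian manifold of dimension at most $k_n$ with $\mathrm{Ric}\ge-Kk_n$.
* (ii) Each $X_n$ is a closed connected manifold with $\mathrm{Ric}_V\ge-K$ and diameter at most $D$, and $Y_n$ is any metric space with $\dim Y_n\le k_n$.

Both statements fail if $k_n\operatorname{OD}(X_n;\frac14)$ is only assumed bounded, even for flat tori.

## 2. A large subset on which small sets expand

Suppose that $\operatorname{OD}(X;\theta)<\delta$. For Borel sets $A$,
$$\mu(A)>\theta\quad\Longrightarrow\quad\mu\{d(\cdot,A)<\delta\}\ge1-\theta.\tag{2}$$
Indeed, $d(\cdot,A)$ has oscillation less than $\delta$ on a set of measure at least $1-\theta$, and this set meets $A$. Consequently, for a 1-Lipschitz map $f:X\to Y$,
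$$f_*\mu(B(y,\rho))>\theta\quad\Longrightarrow\quad\operatorname{pd}_\theta(f_*\mu)\le2\rho+2\delta.\tag{3}$$
Applying (2) to the preimage of a set of measure at least $3/4$ also gives
$$\operatorname{OD}_Y(X;\theta)\le\operatorname{OD}_Y(X;\tfrac14)+2\operatorname{OD}(X;\theta).\tag{4}$$

The next lemma adapts a standard device from graph theory, the deletion of a maximal non-expanding set; see for example [Mo, §3.7]. Write $\mu_Z$ for the normalized restriction of $\mu$ to $Z$.

**Lemma 6.** Let $\operatorname{OD}(X;\theta)<\delta$, $L>1$ and $2\theta\le b<1-L\theta$. There is a compact set $Z\subset X$ with $\mu(Z)>b$ such that, for every 1-Lipschitz $u:Z\to\mathbb R$, every $a\in\mathbb R$ and every integer $j\ge0$,
$$\mu_Z\{u\le a+j\delta\}\le\tfrac12\quad\Longrightarrow\quad\mu_Z\{u\le a+j\delta\}\ge L^j\mu_Z\{u\le a\}.\tag{5}$$

*Proof.* Choose a compact set $X_0$ with $\mu(X_0)>b+L\theta$. For $A\subset X_0$ put $A^+=\{x\in X_0:d(x,A)<\delta\}$. Call a Borel set $S\subset X_0$ *thin* if
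$$\mu(S)\le\theta\quad\text{and}\quad\mu(S^+)\le L\mu(S).$$
The empty set is thin, and so is the union of an increasing sequence of thin sets.

Start with $S_0=\emptyset$. Choose a thin $S_{i+1}\supset S_i$ whose measure is within $2^{-i}$ of the supremum over thin supersets of $S_i$. Then $S=\bigcup S_i$ is thin, and no thin superset of $S$ has larger measure. The set $Z=X_0\setminus S^+$ is compact and disjoint from $S$, and $\mu(Z)>b$.

Suppose that a Borel set $A\subset Z$ satisfies $\mu(A^+\cap Z)<L\mu(A)$. Then $\mu(A)>0$ and
$$\mu((S\cup A)^+)=\mu(S^+)+\mu(A^+\cap Z)\le L\mu(S\cup A).$$
Maximality forces $\mu(S\cup A)>\theta$. By (2), the set $Z\setminus A^+=X_0\setminus(S\cup A)^+$ has measure at most $\theta<\mu(Z)/2$.

We have shown that $\mu_Z(A^+)\le\frac12$ implies $\mu_Z(A^+)\ge L\mu_Z(A)$. Apply this to $A_i=\{u\le a+i\delta\}$ for $0\le i<j$, noting that $A_i^+\cap Z\subset A_{i+1}$. ∎

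**Lemma 7.** Let $\operatorname{OD}(X;\theta)<\delta$. There is a compact set $Z$ with $\mu(Z)>\frac12$ such that (5) holds with $L=e^{p/3}$, and $\sigma_p(\mu_Z)\le8\delta$.

*Proof.* We have $L\theta=(e^{1/3}/2)^p\le e^{2/3}/4<\frac12$, so Lemma 6 applies with $b=\frac12$.

Let $u$ be 1-Lipschitz with $\mu_Z$-median $m$, and let $s>0$. Take $a=m-s$ and $j=\lceil s/\delta\rceil-1$. Then $a+j\delta<m$, so (5) gives $\mu_Z\{u\le m-s\}\le L^{-j}/2$. The same argument applies to $-u$, whence
$$\mu_Z\{|u-m|\ge s\}\le L^{1-s/\delta}.$$
Thus $|u-m|$ is stochastically dominated by $\delta(1+3E/p)$, where $E$ is a standard exponential variable. Since $\|E\|_p\le p$, we get $\|u-m\|_{L^p(\mu_Z)}\le4\delta$. The triangle inequality finishes the proof. ∎

## 3. Proof of Theorem 1

**(a)** Choose $\delta$ with $\operatorname{OD}(X;\theta)<\delta<r/j$, and $L$ with $1<L<\theta^{-1}-2$ and $L^j>C$. Take $Z$ from Lemma 6 with $b=2\theta$. Let $f:X\to Y$ be 1-Lipschitz. Put $\eta=f_*\mu_Z$ and $s=r+j\delta<2r$.

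The closed $s$-neighbourhood of the compact set $f(Z)$ is covered by finitely many balls of radius $2r$, so it has finite $\nu$-measure. Fubini's theorem and (1) give
$$\int\eta(B(y,s))\,d\nu(y)=\int\nu(B(w,s))\,d\eta(w)\le C\int\nu(B(w,r))\,d\eta(w)=C\int\eta(B(y,r))\,d\nu(y).$$
These integrals are finite and positive. Since $C<L^j$, some $y$ satisfies
$$\eta(B(y,s))<L^j\eta(B(y,r)).$$
By (5) with $u=d(y,f(\cdot))$ and $a=r$, we must have $\eta(B(y,s))>\frac12$. Hence $f_*\mu(B(y,2r))>\theta$, and (3) gives the result.

**(b)** Let $n$ be large, $m=\lceil\theta n/2\rceil$ and $q=\lfloor4\theta^{-1}\ln(2e/\theta)\rfloor+1$. Take $q$ independent uniform permutations $\pi_i$ of $\{1,\dots,n\}$. For sets $A,B$ of size $m$,
$$\mathbb P\big(\pi_i(A)\cap B=\emptyset\text{ for all }i\big)\le(1-m/n)^{mq}\le e^{-\theta mq/2}<(2e/\theta)^{-2m}.$$
There are at most $(en/m)^{2m}\le(2e/\theta)^{2m}$ such pairs. So we can fix permutations for which none of these events occurs.

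Join each $x$ to every $\pi_i(x)$, and add an $n$-cycle. The resulting graph is connected and has degree at most $2q+2$. Any two sets of size $m$ are at graph distance at most one. Let $X$ be its vertex set, with the uniform measure and with the graph metric multiplied by $\ell=r/(j+\frac14)$.

Order the values of a 1-Lipschitz function as $u_1\le\dots\le u_n$. Comparing the first $m$ and last $m$ vertices gives $u_{n-m+1}-u_m\le\ell$. At most $2(m-1)<\theta n$ values lie outside $[u_m,u_{n-m+1}]$. Thus $\operatorname{OD}(X;\theta)\le\ell<r/j$.

For $s\le r$ we have $\lfloor2s/\ell\rfloor-\lfloor s/\ell\rfloor=\lfloor s/\ell+\frac12\rfloor\le j$. Therefore
$$|B(x,2s)|\le(2q+3)^j|B(x,s)|\le(13p/\theta)^j|B(x,s)|.$$
Finally, a set of given diameter has cardinality bounded independently of $n$. So $\operatorname{OD}_X(X;\theta)\ge\operatorname{pd}_\theta(\mu)\to\infty$ as $n\to\infty$. ∎

## 4. Proofs of Theorem 2 and Corollary 3

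We first prove two estimates.

Let $\operatorname{OD}(X;\theta)<\delta$ and let $f:X\to Y$ be 1-Lipschitz. Take $Z$ from Lemma 7 and put $\eta=f_*\mu_Z$. Some $y$ satisfies $\|d(y,\cdot)\|_{L^p(\eta)}\le d_p(\eta)$. By Markov's inequality, the ball $B(y,\sqrt2\,d_p(\eta))$ has $\eta$-measure at least $\frac12$. Its $f_*\mu$-measure therefore exceeds $\frac14$. By Lemma 7 and (3),
$$\sigma_p(\eta)\le8\delta,\qquad\operatorname{pd}_\theta(f_*\mu)\le3d_p(\eta)+2\delta.\tag{6}$$

Conversely, let $\eta$ be any compactly supported probability measure on $Y$. Let $X_\eta$ be its support, regarded as an mm-space. We claim that
$$\operatorname{OD}(X_\eta;\theta)\le4\sigma_p(\eta),\qquad d_p(\eta)\le\operatorname{OD}_Y(X_\eta;\theta)+2\sigma_p(\eta).\tag{7}$$

A 1-Lipschitz function $\varphi$ on $X_\eta$ extends to one on $Y$. By Jensen's inequality, $\|\varphi-\int\varphi\,d\eta\|_p\le\sigma_p(\eta)$. So $\varphi$ differs from its mean by more than $2\sigma_p(\eta)$ with probability at most $2^{-p}=\theta$. This proves the first inequality.

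For the second, let $\eta(B)\ge1-\theta$ and $\varphi=d(\cdot,B)$. Then
$$\sigma_p(\eta)^p\ge2\eta(B)\int\varphi^p\,d\eta\ge\int\varphi^p\,d\eta.$$
Take $L^p$ norms in $d(y,y')\le\operatorname{diam}B+\varphi(y)+\varphi(y')$, and then the infimum over $B$. This proves (7).

*Proof of Theorem 2.* (a) Estimates (6) and (7) give
$$\Gamma_\theta\le24\operatorname{Av}_p+2,\qquad\operatorname{Av}_p\le4\Gamma_\theta+2.$$
The uniform measure on two points shows that both constants are at least one, and (a) follows.

(b) Assume (ii). Let $(X_n)$ be a Lévy family and let $f_n:X_n\to Y_n\in\mathcal Y$ be 1-Lipschitz. Apply (6) with $\theta=\frac14$ and with $\delta_n\to0$ satisfying $\delta_n>\operatorname{OD}(X_n;\frac14)$. It gives $\operatorname{pd}_{1/4}((f_n)_*\mu_n)\to0$. Since $f_n$ and $Y_n$ are arbitrary, (i) holds for $\theta=\frac14$. By (4) it holds for all $\theta$.

Assume (i), and let $\sigma_2(\eta_n)\to0$. By Chebyshev's inequality, $(X_{\eta_n})$ is a Lévy family. Then (7) with $\theta=\frac14$ gives $d_2(\eta_n)\to0$. ∎

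*Proof of Corollary 3.* Latała and Nayar [LN, Theorem 1] proved that, for $p\ge2$, every random vector $W$ in an $N$-dimensional normed space satisfies
$$(\mathbb E\|W\|^p)^{1/p}\le2\sqrt e\,\sqrt{1+N/p}\ \sup_{\|v\|_*\le1}(\mathbb E|v(W)|^p)^{1/p}.$$
For a normed space $Y$, taking $W=y-y'$ gives $\operatorname{Av}_p(Y)\le2\sqrt e\sqrt{1+N/p}$.

For a Hadamard manifold we use Gromov's barycentre argument [G1, F2]. Let $z$ minimize $\int d(z,y)^2d\eta(y)$. The map $\xi=\exp_z^{-1}$ is 1-Lipschitz and satisfies $|\xi(y)|=d(z,y)$. By first variation it has mean zero. The triangle inequality, Jensen's inequality and [LN] give
$$d_p(\eta)\le2\|\xi\|_{L^p(\eta)}\le2\|\xi(y)-\xi(y')\|_{L^p(\eta\otimes\eta)}\le4\sqrt e\sqrt{1+N/p}\ \sigma_p(\eta).$$
Now apply Theorem 2(a), using $104\sqrt e<172$.

For sharpness, every Riemannian $N$-manifold contains a 2-bi-Lipschitz copy of a small Euclidean sphere $S^{N-1}$. A subset of the sphere of measure at least $\frac34$ contains an antipodal pair. Lévy's inequality gives $\operatorname{OD}(S^{N-1};\theta)\lesssim\sqrt{p/N}$ for the unit sphere. Hence $\Gamma_\theta(Y)\gtrsim\max\{1,\sqrt{N/p}\}$. ∎

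## 5. Proof of Theorem 4

Topological dimension limits the number of directions in which a map can vary at a point. The Ricci bound controls the heat kernel in each direction separately. We combine these facts by interpolating along the heat flow, in the spirit of the Maurey–Pisier proof of Gaussian concentration.

**Lemma 8.** Let $f:M\to Y$ be continuous, $\dim Y\le k$, and $y\in M$. Consider all continuous $\varphi:Y\to\mathbb R$ for which $\varphi\circ f$ is differentiable at $y$. The gradients $\nabla(\varphi\circ f)(y)$ form a subspace $E_y\subset T_yM$ of dimension at most $k$.

*Proof.* Clearly $E_y$ is a subspace. If its dimension exceeds $k$, there is a continuous $\Phi:Y\to\mathbb R^{k+1}$ such that $\Phi\circ f$ has surjective differential at $y$. Choose a smooth map $\iota$ from a neighbourhood of $0\in\mathbb R^{k+1}$ to $M$, with $\iota(0)=y$, such that $G=\Phi\circ f\circ\iota$ has the identity as its derivative at $0$. For small $a>0$,
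$$|G(z)-G(0)-z|_\infty\le a/4\qquad\text{on }Q=[-a,a]^{k+1}.$$

The compact set $f(\iota(Q))$ has dimension at most $k$. Cover it by $\Phi$-preimages of open cubes of side $a$, and take a finite open refinement of multiplicity at most $k+1$. Pull this refinement back to $Q$.

We obtain a finite open cover of $Q$ of multiplicity at most $k+1$. Its members have $\ell_\infty$-diameter at most $3a/2$, so none meets two opposite faces. By Lebesgue's covering theorem, such a cover of a $(k+1)$-cube has multiplicity at least $k+2$. This is a contradiction. ∎

Let $P_t$ be the semigroup generated by $\Delta-\nabla V\cdot\nabla$. Its kernel $h_t(x,y)$ with respect to $\mu$ is smooth, positive and symmetric. Suppose that $\mathrm{Ric}_V\ge\kappa$ with $\kappa\in\mathbb R$, and put
$$c(t)=\frac{\kappa}{e^{2\kappa t}-1},\qquad\text{with }c(t)=\frac1{2t}\text{ if }\kappa=0.$$
We use two standard dimension-free inequalities. The reverse Poincaré inequality [BGL, Theorem 4.7.2] implies, for smooth $g$,
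$$|\nabla P_tg|^2\le c(t)\,P_t(g^2).\tag{8}$$
Wang's Harnack inequality ([W], [BGL, Theorem 5.6.1]) states, for bounded Borel $g\ge0$,
$$(P_tg(x))^2\le e^{c(t)d(x,y)^2}\,P_t(g^2)(y).\tag{9}$$

**Proposition 9.** Let $f:M\to Y$ be 1-Lipschitz with $\dim Y\le k$. Put $u_x(y)=d(f(x),f(y))$ and
$$\Psi(t)=\iint u_x(y)^2\,h_t(x,y)\,d\mu(x)\,d\mu(y).$$
Then
$$\sqrt{\Psi(t)}\le\sqrt k\int_0^t\sqrt{c(s)}\,ds.$$

*Proof.* All spatial derivatives below are taken in the variable $y$. Fix $y$ and a unit vector $v\in T_yM$. Put $g(x)=\partial_v\log h_t(x,y)$ and $I=\int g(x)^2h_t(x,y)\,d\mu(x)$. Both $\partial_vP_tg(y)$ and $P_t(g^2)(y)$ equal $I$. So (8) gives $I^2\le c(t)I$, that is,
$$\int(\partial_v\log h_t(x,y))^2\,h_t(x,y)\,d\mu(x)\le c(t).\tag{10}$$

Each $u_x$ is 1-Lipschitz, hence differentiable almost everywhere. Set $\nabla u_x(y)=0$ where it is not differentiable. The resulting field is jointly Borel in $(x,y)$ and has norm at most one. By Lemma 8 it lies in $E_y$, which does not depend on $x$.

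Fix $y$ and an orthonormal basis $v_1,\dots,v_m$ of $E_y$, where $m\le k$. For every $x$,
$$\langle\nabla u_x(y),\nabla\log h_t(x,y)\rangle^2\le\sum_{i=1}^m(\partial_{v_i}\log h_t(x,y))^2.$$
Integrate in $x$ using (10), and then in $y$. This gives
$$\iint\langle\nabla u_x,\nabla\log h_t\rangle^2\,h_t\,d\mu\,d\mu\le k\,c(t).$$

The heat equation in $y$, integration by parts, and the Cauchy–Schwarz inequality now yield
$$\Psi'(t)=-2\iint u_x\,\langle\nabla u_x,\nabla\log h_t\rangle\,h_t\,d\mu\,d\mu\le2\sqrt{\Psi(t)}\sqrt{k\,c(t)}.$$
Since $u_x(y)\le d(x,y)$, we have $\Psi(0+)=0$. Integrate the inequality $(\sqrt{\Psi+\varepsilon})'\le\sqrt{kc}$ and let $\varepsilon\downarrow0$. ∎

*Proof of Theorem 4(a).* Take $\kappa=K$. As $t\to\infty$, $h_t\to1$ uniformly, so $\Psi(t)\to d_2(f_*\mu)^2$. The substitution $w=e^{-Ks}$ gives
$$\int_0^\infty\sqrt{c(s)}\,ds=\frac1{\sqrt K}\int_0^1\frac{dw}{\sqrt{1-w^2}}=\frac{\pi}{2\sqrt K}.$$
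This proves the first inequality.

For the identity map of the unit sphere $S^k$ with its geodesic metric, $K=k-1$ and the mean distance is $\pi/2$. Letting $k\to\infty$ shows that no smaller universal constant works.

Finally, some $x$ satisfies $\int u_x\,d\mu\le\frac\pi2\sqrt{k/K}$. Under $\mathrm{Ric}_V\ge K$, every 1-Lipschitz $u$ satisfies the Gaussian concentration inequality $\mu\{u>\int u\,d\mu+s\}\le e^{-Ks^2/2}$ [Le]. Apply it to $u_x$ with $s=\sqrt{2\ln(1/\theta)/K}$ to get the bound on $\operatorname{OD}_Y$. ∎

*Proof of Theorem 4(b).* Let $f:M\to Y$ be 1-Lipschitz and take $\kappa=-K$. For $s\le t$ we have $c(s)\le K+\frac1{2s}\le\frac3{2s}$. Proposition 9 gives $\Psi(t)\le6kt$.

Let $\delta>\operatorname{OD}(M;\theta)$, take $Z$ from Lemma 7, and put $\rho=5\sqrt{kt}$. Consider the probability measure $h_t(x,y)\,d\mu(x)\,d\mu(y)$. The event $y\in Z$ has probability greater than $\frac12$, and the event $u_x(y)>\rho$ has probability at most $\frac6{25}$. So for some $x$, the set $A=Z\cap\{u_x\le\rho\}$ satisfies $P_t1_A(x)>\frac14$.

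Apply (9) to $1_A$ and integrate in $y$. This gives
$$\mu_Z(A)\ge\mu(A)>\tfrac1{16}e^{-3D^2/(2t)}.$$
With $L=e^{p/3}$ and
$$j=\Big\lceil\frac3p\Big(\ln8+\frac{3D^2}{2t}\Big)\Big\rceil,$$
we have $L^j\mu_Z(A)>\frac12$. So (5) forces $\mu_Z\{u_x\le\rho+j\delta\}>\frac12$. Hence $f_*\mu(B(f(x),\rho+j\delta))>\frac14$, and (3) yields
$$\operatorname{pd}_\theta(f_*\mu)\le2\rho+2(j+1)\delta\le10\sqrt{kt}+\Big(11+\frac{9D^2}{pt}\Big)\delta.$$
Let $\delta\downarrow\operatorname{OD}(M;\theta)$. ∎

## 6. Proof of Corollary 5

By (4), it suffices to treat $\theta=\frac14$. Write $\delta_n=\operatorname{OD}(X_n;\frac14)$.

**Case (i).** Fix $r>0$. On a complete $N$-manifold with $\mathrm{Ric}\ge-H$, the Bishop–Gromov inequality and $\sinh2s\le2e^s\sinh s$ give (1) for the volume measure, with $C=2^Ne^{r\sqrt{(N-1)H}}$. For $Y_n$ this constant is less than $2^{j_n}$, where
$$j_n=\lfloor k_n(1+2r\sqrt K)\rfloor+1.$$
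Since $j_n\delta_n\to0$, Theorem 1(a) gives $\operatorname{OD}_{Y_n}(X_n;\frac14)\le6r$ for large $n$. The radius $r$ was arbitrary.

**Case (ii).** Fix a small $\varepsilon>0$ and take $t=\varepsilon/k_n$ in Theorem 4(b). This gives $\limsup_n\operatorname{OD}_{Y_n}(X_n;\frac14)\le10\sqrt\varepsilon$.

**Sharpness.** We use flat tori of the kind that Khot and Naor [KN] used for non-embeddability results. Let $\rho$ be the radius of the Euclidean $N$-ball of volume one, so that $\rho^2\ge N/(2\pi e)$. By the Minkowski–Hlawka theorem, there is a lattice $\Lambda^*$ of covolume one whose nonzero vectors all have length at least $\rho$. Let $\Lambda$ be its dual.

The torus $\mathbb R^N/\Lambda$ has volume one, hence diameter at least $\rho$. Its Laplace eigenvalues are $4\pi^2|\xi|^2$ for $\xi\in\Lambda^*$. Let $T_N$ be this torus rescaled to diameter one, with normalized volume. Then
$$\sqrt{\lambda_1(T_N)}\ge2\pi\rho^2\ge N/e.$$
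The Gromov–Milman inequality [Le, Theorem 3.1] gives $\operatorname{OD}(T_N;\theta)\le6\ln(2/\theta)/\sqrt{\lambda_1(T_N)}$. Therefore
$$\operatorname{OD}(T_N;\theta)\le17p/N.$$
So $(T_N)$ is a Lévy family with $N\operatorname{OD}(T_N;\frac14)\le34$.

On the other hand, a subset of $T_N$ of measure greater than $\frac12$ meets each of its translates, and so has diameter one. Hence $\operatorname{OD}_{T_N}(T_N;\theta)=1$. Taking $X_N=Y_N=T_N$ and $k_N=N$ proves sharpness in both cases. ∎
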